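\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\GK}{\mathrm{G}_K}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
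\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\arraystretch}{1.3}

\title{Annuli and Minimal SNC Models of Tame Hyperelliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C:y^2=f(x)$ be a hyperelliptic curve over a discretely valued field of odd residue characteristic, and suppose that $C$ becomes semistable over a tame extension. Faraggi and Nowell showed how to read off the special fibre of the minimal SNC model of $C$ from its cluster picture. We give a short, direct proof of their theorem, together with the explicit description of the fibre and of the Frobenius action. One calculation on an annulus produces all the chains of rational curves, and one Euler characteristic count settles minimality.
\end{abstract}

\maketitle

\renewcommand{\contentsname}{Table of contents}
\setcounter{tocdepth}{1}
\tableofcontents

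\section{Introduction}
\label{sec::intro}

Much of the local arithmetic of a curve is visible in the special fibre of a regular model. For semistable hyperelliptic curves this fibre was described in \cite{DDMM} by means of \emph{cluster pictures}. Faraggi and Nowell \cite{FN} extended the description to curves which become semistable over a tame extension, and their theorem has become a standard tool, see for example \cite{Guide} and \cite{ACDL}. The purpose of this paper is to give a simpler proof of it.

Throughout, $K$ is a complete discretely valued field whose residue field $k$ is algebraically closed of characteristic $p>2$, and $v$ is the valuation on $\Kbar$ with $v(K^\times)=\Z$. We fix a hyperelliptic curve of genus $g\geq2$ over $K$,
\[
C:\;y^2=f(x)=c_f\prod_{r\in\RR}(x-r),\qquad |\RR|\in\{2g+1,2g+2\}.
\]
As in \cite{FN}, an \emph{SNC model} is a proper regular model whose special fibre has normal crossings; a component is allowed to cross itself. A \emph{line} is a curve isomorphic to $\PP^1_k$.

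\begin{definition}
A \emph{cluster} is a non-empty intersection of $\RR$ with a disc in $\Kbar$. A cluster $\s$ is \emph{proper} if $|\s|\geq2$, and then its \emph{depth} is $d_\s=\min_{r,r'\in\s}v(r-r')$. The clusters form the \emph{cluster picture} $\Sigma_{C/K}$, on which $\GK=\Gal(\Kbar/K)$ acts.
\end{definition}

\begin{thm}[{\cite[Theorem 1.2]{FN}}]
\label{thm::main}
Suppose that $C$ has tame potentially semistable reduction. Then $\Sigma_{C/K}$ with its depths, the action of $\GK$, and $v(c_f)$ together determine the dual graph of the special fibre of the minimal SNC model of $C$, including the genus and multiplicity of every component.
\end{thm}

The proof in \cite{FN} starts from the semistable model of \cite{DDMM} and its Galois action, and studies the singularities of the quotient. Two special families of curves are worked out with the help of the Newton polytope models of \cite{Dok}. The general case is reduced to these by auxiliary curves and a double induction. Later, Muselli \cite{Mus} described a regular model of any hyperelliptic curve in odd residue characteristic, and Obus and Srinivasan \cite{OS} found the minimal normal crossings model of any cyclic cover of $\PP^1$ of degree prime to $p$. These two papers include wild curves, which we do not treat. They rest on the theory of Mac Lane valuations, and about a third of \cite{OS} is needed to decide which components can be contracted.

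Our proof uses no semistable model of $C$, no Newton polytopes and no Mac Lane valuations. We take the Galois quotient on the projective line, \emph{before} passing to the double cover. The clusters cut the line into discs and annuli, and by tameness each piece has a centre $z$ fixed by its stabiliser. In the coordinate $x-z$ the stabiliser therefore acts on coefficients only. On such a piece $f$ is a monomial in $x-z$ times a square, so the cover consists again of discs or annuli, and each of these is resolved by a single chain of lines.

The ingredients are known. Normalising a model of the line which separates the branch points is the method of \cite{LL}, \cite{BW} and \cite{DDMM}, and is also the starting point of \cite{OS}. Our local rings are those of the \emph{fractional} discs and annuli of Fantini and Turchetti \cite{FT18}, \cite{FT19}, who use them to relate stable and SNC models of arbitrary tame curves. Their resolution is that of Hirzebruch and Jung, written with the sequences of fractions used in \cite{Dok}. What we add is a way of combining these ideas in which linking chains and all kinds of tails are instances of one formula, and minimality follows from one identity.

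To state the explicit result we need more terminology. A maximal subcluster $\cc\subsetneq\s$ is a \emph{child} of $\s$; we write $\cc<\s$ and $\s=P(\cc)$. The child is \emph{stable} if it has the same stabiliser as $\s$. A cluster is \emph{odd} or \emph{even} according to its size, and a proper cluster is \emph{\"ubereven} if all its children are even. A \emph{twin} is a cluster of size $2$. A \emph{cotwin} is a cluster with a child of size $2g$ whose other children are singletons. A proper cluster is \emph{principal} unless it is a twin, a cotwin, or is $\RR$ with $\RR$ even and having exactly two children.

Let $n_\cc$ be the size of the $\GK$-orbit of a cluster $\cc$. For proper $\s$, let $b_\s$ be the denominator of $n_\s d_\s$. If $b_\s>1$ and $\s$ has no stable child, we give $\s$ an additional stable child of size $0$, its \emph{empty child}. Empty children count as clusters from now on, except in the definitions of the previous paragraph. We put $d_\cc=\infty$ if $\cc$ is a singleton or is empty, and $d_{P(\RR)}=-\infty$.

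\begin{definition}
\label{def::invariants}
Define rational numbers, from the top of the cluster picture downwards, by
\[
\kappa_\RR=v(c_f),\qquad \nu_\s=\kappa_\s+|\s|d_\s\quad(\s\text{ proper}),\qquad \kappa_\cc=\nu_\s-|\cc|d_\s\quad(\cc<\s).
\]
We shall see that $n_\cc\kappa_\cc$ and $n_\s b_\s\nu_\s$ are integers. Every cluster $\cc$ has a type, an integer $\mu_\cc$ and an open interval $J_\cc$, as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Type & Condition & $\mu_\cc$ & $J_\cc$\\ \hline
odd & $|\cc|$ odd & $n_\cc$ & $\bigl(\frac12(\kappa_\cc+d_{P(\cc)}),\,\frac12(\kappa_\cc+d_\cc)\bigr)$\\ \hline
split & $|\cc|$ even, $n_\cc\kappa_\cc$ even & $n_\cc$ & $(d_{P(\cc)},\,d_\cc)$\\ \hline
twisted & $|\cc|$ even, $n_\cc\kappa_\cc$ odd & $2n_\cc$ & $(d_{P(\cc)},\,d_\cc)$\\ \hline
\end{tabular}
\end{center}
\end{definition}

\begin{definition}
\label{def::chain}
Let $\mu\geq1$ be an integer and let $J$ be a non-empty open interval with ends in $\Q\cup\{\pm\infty\}$, not both infinite. Write $\pm\infty=\frac{\pm1}{0}$, and take the shortest sequence
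\begin{equation}
\label{eq::farey}
\frac{a_0}{q_0}<\frac{a_1}{q_1}<\dots<\frac{a_{l+1}}{q_{l+1}},\qquad q_i\geq0,\quad a_{i+1}q_i-a_iq_{i+1}=1,
\end{equation}
joining the ends of $\mu J$. The \emph{sloped chain} with parameters $(J,\mu)$ is a chain of $l$ lines of multiplicities $\mu q_1,\dots,\mu q_l$. If $J$ is bounded it is a \emph{linking chain} between components of multiplicities $\mu q_0$ and $\mu q_{l+1}$, and $l=0$ means that these meet. Otherwise it is a \emph{tail}, attached only at its finite end, and $l=0$ means that it is empty.
\end{definition}

In the remaining theorems, and in the rest of the paper, $C$ is as in Theorem \ref{thm::main}. Curves and chains indexed by a cluster depend only on its orbit.

\begin{thm}[Structure of SNC model]
\label{thm::structure}
The curve $C$ has an SNC model $\X$ whose special fibre consists of the following, with no further components or intersections.
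\begin{enumerate}
\item Each orbit of proper clusters $\s$ gives a smooth curve $\Gamma_\s$ of multiplicity
\[
m_\s=\begin{cases}n_\s b_\s & \text{if }n_\s b_\s\nu_\s\text{ is even},\\ 2n_\s b_\s & \text{if }n_\s b_\s\nu_\s\text{ is odd}.\end{cases}
\]
If $\s$ is \"ubereven and split, $\Gamma_\s$ is a disjoint union of two lines $\Gamma_\s^+$ and $\Gamma_\s^-$. Otherwise $\Gamma_\s$ is irreducible and we write $\Gamma_\s^\pm=\Gamma_\s$. Its genus is then $0$ if $n_\s b_\s\nu_\s$ is odd, and $N_\s/2-1$ if $n_\s b_\s\nu_\s$ is even, where $N_\s$ is the number of non-split orbits among $\s$ and its children.
\item Each orbit of non-split clusters $\cc$ gives a sloped chain $\LL_\cc$ with parameters $(J_\cc,\mu_\cc)$ from $\Gamma_{P(\cc)}$ to $\Gamma_\cc$. Each orbit of split clusters gives two such chains $\LL_\cc^\pm$, from $\Gamma_{P(\cc)}^\pm$ to $\Gamma_\cc^\pm$. If $\cc=\RR$ or $\cc$ is not proper, only one of the two end curves exists, and the chain is a tail of that curve.
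\end{enumerate}
\end{thm}

This model is nearly minimal. Suppose that a line $\Gamma$ meets the rest of the fibre only through two sloped chains, with parameters $(J,\mu)$ and $(J',\mu)$. To \emph{splice} at $\Gamma$ is to replace $\Gamma$ and both chains by the sloped chain with parameters $(J'',\mu)$, where $J''$ is obtained by extending $J$, at the end belonging to $\Gamma$, by the (possibly infinite) length of $J'$.

\begin{thm}[Minimal SNC model]
\label{thm::minimal}
The minimal SNC model of $C$ is obtained from $\X$ by splicing at each component of $\Gamma_\s$ for the following clusters $\s$:
\begin{enumerate}
\item split twins;
\item cotwins whose child of size $2g$ is split;
\item $\s=\RR$, if $\RR=\s_1\sqcup\s_2$ is even with two non-empty children, and either the $\s_i$ are stable, or they are conjugate and even and $v(c_f)$ is odd.
\end{enumerate}
In particular, $\Gamma_\s$ appears in the minimal model whenever $\s$ is principal. For every non-principal proper cluster $\s$ not in this list, each component of $\Gamma_\s$ ends a \emph{crossed tail}: it is a line which carries exactly one linking chain and two non-empty tails, each a single line of multiplicity $m_\s/2$.
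\end{thm}

For instance, a split twin $\tf$ with principal parent $\s$ gives a chain from $\Gamma_\s^+$ to $\Gamma_\s^-$ with parameters $\bigl((d_\s,2d_\tf-d_\s),n_\tf\bigr)$. This is a loop when $\Gamma_\s$ is irreducible.

\begin{eg}
\label{eg::intro}
Let $p>3$, $K=\widehat{\Q_p^{\mathrm{ur}}}$ and $C:y^2=(x^3-p)((x^3-p^4)^2-p^9)$. Here $\RR$ has depth $\frac13$. It has a child $\s$ of depth $\frac43$, which is the union of three conjugate twins $\tf$ of depth $\frac{11}6$. The curves $\Gamma_\RR$, $\Gamma_\s$ and $\Gamma_\tf$ are lines of multiplicity $6$, and the chains are these.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\cc$ & $n_\cc$ & $\kappa_\cc$ & Type & $\mu_\cc$ & Sequence \eqref{eq::farey} & Multiplicities\\ \hline
$\RR$ & $1$ & $0$ & odd & $1$ & $-\infty,\,0,\,\frac16$ & $1$\\ \hline
root outside $\s$ & $3$ & $\frac83$ & odd & $3$ & $\frac92,\,5,\,\infty$ & $3$\\ \hline
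$\s$ & $1$ & $1$ & twisted & $2$ & $\frac23,\,1,\,2,\,\frac52,\,\frac83$ & $2,2,4$\\ \hline
empty child of $\s$ & $1$ & $9$ & twisted & $2$ & $\frac83,\,3,\,\infty$ & $2$\\ \hline
$\tf$ & $3$ & $\frac{19}3$ & twisted & $6$ & $8,\,9,\,10,\,11$ & $6,6$\\ \hline
root in $\tf$ & $6$ & $\frac{49}6$ & odd & $6$ & $30,\,\infty$ & none\\ \hline
empty child of $\tf$ & $3$ & $10$ & split & $3$ & $\frac{11}2,\,6,\,\infty$ & $3$ (two tails)\\ \hline
\end{tabular}
\end{center}
There is nothing to splice, and $\Gamma_\tf$ ends a crossed tail. This is the fibre drawn in \cite[Example 1.16]{FN}.
\end{eg}

\begin{remark}
\label{rem::compare}
Theorems \ref{thm::structure} and \ref{thm::minimal} take the place of the tables in \cite[Theorems 7.12, 7.17 and 7.18]{FN}. In the notation used there, $m_\s=|X|e_X$ for $X$ the orbit of $\s$, and split corresponds to $\epsilon_X=1$. The tails $T_\infty$, $T_{y=0}$, $T_{(0,0)}$ and $T_{x=0}$ are the chains of $\RR$, of an unstable singleton, of a stable singleton and of an empty child.

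We cite the arXiv version of \cite{FN}, and have not compared it with the journal version. Some of its explicit formulae need correcting, so ours do not agree with them in every entry. Apart from the signs of slopes, we note the following.
\begin{enumerate}
\item The parameter $\mu$ of a linking chain involves the orbit size of the child, not that of the parent.
\item An \"ubereven orbit with $\epsilon_X=-1$ has multiplicity $|X|e_X$, not $2|X|e_X$. Both this and (i) can be seen in Example \ref{eg::intro}.
\item For $y^2=x(x^6-p^4)$, with $K$ as in Example \ref{eg::intro}, the curve $\Gamma_\RR$ has genus $1$, whereas the genus formula there gives $0$.
\item If $\RR$ is the union of two conjugate even children and $v(c_f)$ is odd, one obtains a spliced chain and not a crossed tail.
\end{enumerate}
None of this affects the statement of Theorem \ref{thm::main}.
\end{remark}

Finally we describe the action of Frobenius, as in \cite[Theorem 1.17]{FN}. For a split cluster $\cc$, let $\theta_\cc$ be a square root of $c_f\prod_{r\notin\cc}(z_\cc-r)$, where $z_\cc$ is the centre chosen in Section \ref{sec::clusters}. We choose the $\theta_\cc$ compatibly with the action of $\GK$. Put $\cc^*=P(\cc)^*$ if $\cc$ has a parent which is \"ubereven and split, and $\cc^*=\cc$ otherwise.

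\begin{thm}[Frobenius action]
\label{thm::frob}
Suppose that $K$ is the completed maximal unramified extension of a complete field $K_0$ with perfect residue field, and that $f\in K_0[x]$. The signs in Theorem \ref{thm::structure} can be chosen so that every $\sigma\in\Gal(\overline{K}_0/K_0)$ sends $\Gamma_\s$ to $\Gamma_{\sigma\s}$ and the chains of $\cc$ to those of $\sigma\cc$, preserving the order of their components, and so that for split clusters
\[
\sigma(\Gamma_\s^\pm)=\Gamma_{\sigma\s}^{\pm\epsilon_\s(\sigma)},\qquad
\sigma(\LL_\cc^\pm)=\LL_{\sigma\cc}^{\pm\epsilon_\cc(\sigma)},\qquad\text{where }\;
\epsilon_\cc(\sigma)\equiv\frac{\sigma(\theta_{\cc^*})}{\theta_{\sigma\cc^*}}\bmod\m .
\]
The map from $\X$ to the minimal SNC model commutes with $\sigma$, so this also gives the action on the minimal model.
\end{thm}

Section \ref{sec::clusters} describes the Galois action on clusters. Section \ref{sec::models} lists the general facts about models that we quote, and resolves an annulus. The central calculation is in Section \ref{sec::local}, and the four theorems are deduced in Section \ref{sec::mainthm}. No result of \cite{FN} is used.

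\subsection{Notation}
The letter $\s$ always denotes a proper cluster, and $\cc$ an arbitrary one. We also use the following.
\begin{center}
\begin{tabular}{cl}
$\OO_F$, $\m$ & ring of integers of $F$; maximal ideal of $\OO_{\Kbar}$\\
$K_n$ & the unique extension of $K$ of degree $n$, for $p\nmid n$\\
$L$, $G$ & the splitting field $K(\RR)$ and the group $\Gal(L/K)$\\
$W$ & the $2g+2$ branch points: $\RR$, together with $\infty$ if $|\RR|$ is odd\\
$D_\s$ & the smallest closed disc containing $\s$\\
$I_\cc$ & the interval $(d_{P(\cc)},d_\cc)$
\end{tabular}
\end{center}

\section{Background - Cluster Pictures}
\label{sec::clusters}

The hypothesis on the reduction of $C$ is used only through the following well-known consequence.

\begin{lemma}
The extension $L/K$ is tame.
\end{lemma}
\begin{proof}
Let $C$ be semistable over a tame extension $F$. Then the inertia group $\Gal(\Kbar/F)$ acts unipotently on the $2$-torsion of the Jacobian (\cite[Theorem 2.4]{DM} and \cite[IX, 3.5]{SGA7}), hence through a $2$-group. The $2$-torsion is the group of even subsets of $W$ modulo complements, and permutations of $W$ act faithfully on it because $|W|\geq6$. So $[F(\RR):F]$ is a power of $2$.
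\end{proof}

Thus $G$ is cyclic of order prime to $p$, and an object whose $G$-orbit has size $n$ has stabiliser $\Gal(L/K_n)$. The \emph{residue discs} of $D_\s$ are the discs $\{v(x-z)>d_\s\}$ with $z\in D_\s$. Each contains a point of $L$, since $d_\s\in v(L^\times)$ and $k$ is algebraically closed. Those which contain roots correspond to the non-empty children of $\s$. The next lemma is essentially \cite[Lemma B.1]{DDMM} and \cite[Theorem 1.3]{Bis}.

\begin{lemma}
\label{lem::orbits}
Let $\s$ be a proper cluster.
\begin{enumerate}
\item If $D$ is $D_\s$ or one of its residue discs, and has an orbit of size $n$, then $D$ contains a point of $K_n$.
\item Choose $z_\s\in D_\s\cap K_{n_\s}$ and $\alpha_\s\in L$ of valuation $d_\s$, and index the residue discs by $k$ using $x_\s=(x-z_\s)/\alpha_\s$. Then the stabiliser of $\s$ acts on them as the group of multiplications by $b_\s$-th roots of unity.
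\end{enumerate}
\end{lemma}
\begin{proof}
(i) Average a point of $D\cap L$ over the stabiliser of $D$, whose order is a unit.

(ii) An element $\sigma$ of the stabiliser fixes $z_\s$ and acts trivially on $k$, so it acts as multiplication by $\sigma(\alpha_\s)/\alpha_\s\bmod\m$. Let $e=[L:K]$ and let $\pi_L$ be a uniformiser of $L$. This character is the $ed_\s$-th power of $\sigma\mapsto\sigma(\pi_L)/\pi_L\bmod\m$, which has order $e/n_\s$ on the stabiliser. So its order is the denominator of $n_\s d_\s$.
\end{proof}

If $b_\s>1$ there is therefore exactly one stable residue disc, and $\s$ has an empty child precisely when this disc contains no root. We identify the empty child with that disc. In the proofs it is convenient to regard all the other root-free residue discs as children of size $0$ and depth $\infty$ as well. We call them \emph{ordinary}. An ordinary child $\cc<\s$ has
\begin{equation}
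\label{eq::ordinary}
n_\cc=n_\s b_\s,\qquad\kappa_\cc=\nu_\s,\qquad\mu_\cc=m_\s,\qquad J_\cc=(d_\s,\infty).
\end{equation}
Its tail is empty because $m_\s d_\s\in\Z$, and it is split exactly when $n_\s b_\s\nu_\s$ is even. So adding the ordinary children does not change the content of Theorem \ref{thm::structure}.

Every cluster $\cc$ now has a \emph{centre} $z_\cc\in K_{n_\cc}$: a point of $D_\cc$ if $\cc$ is proper, the root itself if $\cc$ is a singleton, and a point of its residue disc if $|\cc|=0$. We choose one centre in each orbit and transport it by $G$. The \emph{region} of $\cc$ is
\[
U_\cc=\{x\in\PP^1(\Kbar): d_{P(\cc)}<v(x-z_\cc)<d_\cc\},
\]
where an infinite bound imposes no condition. So $U_\RR$ is the complement of $D_\RR$, and any other $U_\cc$ is the residue disc belonging to $\cc$, with $D_\cc$ removed if $\cc$ is proper. The regions partition $\PP^1(\Kbar)$.

\begin{lemma}
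\label{lem::gamma}
The element $\gamma_\cc=c_f\prod_{r\notin\cc}(z_\cc-r)$ lies in $K_{n_\cc}$ and has valuation $\kappa_\cc$. Hence $n_\cc\kappa_\cc$ is an integer, and it is even if and only if $\gamma_\cc$ is a square in $K_{n_\cc}$.
\end{lemma}
\begin{proof}
The stabiliser of $\cc$ fixes $\gamma_\cc$. We have $\gamma_\RR=c_f$. If $\cc<\s$, then $v(z_\cc-r)$ equals $v(z_\s-r)$ for $r\notin\s$ and equals $d_\s$ for $r\in\s\setminus\cc$. So $v(\gamma_\cc)=v(\gamma_\s)+(|\s|-|\cc|)d_\s$, which is the recursion defining $\kappa_\cc$. Finally, every unit of $K_{n_\cc}$ is a square.
\end{proof}

\begin{lemma}
\label{lem::uber}
If $\s$ is \"ubereven and split, then every child $\cc$ of $\s$ is split.
\end{lemma}
\begin{proof}
We have $n_\cc\kappa_\cc=n_\cc\kappa_\s+(|\s|-|\cc|)n_\cc d_\s$, and the first term is even since $n_\s\mid n_\cc$. If $n_\cc=n_\s b_\s$, then $n_\cc d_\s\in\Z$ and the second term is even. Otherwise the other children fall into orbits of size $b_\s$ under the stabiliser of $\s$. Then $2b_\s$ divides $|\s|-|\cc|$, and the second term is again even.
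\end{proof}

\section{Background - Models}
\label{sec::models}

We quote three standard facts. The schemes concerned are of finite type over $\OO_K$, hence excellent.
\begin{itemize}
\item[(F1)] Normalisation in a finite extension of the function field is finite and commutes with completion \cite[\S8.2]{Liu}. The quotient of a normal projective scheme by a finite group is normal, and its points are the orbits. Its completed local ring at the image of a point is the ring of invariants of the stabiliser in the completed local ring of that point.
\item[(F2)] A normal surface has a unique minimal resolution, characterised by contracting no line of self-intersection $-1$. Its formation commutes with completion at a closed point. See \cite{Lip69}, \cite{Lip78} and \cite[\S2.2]{CES}.
\item[(F3)] In an SNC model, a line of self-intersection $-1$ which meets the rest of the fibre in at most two points can be blown down, and the result is an SNC model. An SNC model of $C$ with no such line is the minimal one. See \cite[\S9.3]{Liu} and \cite[\S2.1]{OS}.
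\end{itemize}

\subsection{Chains of Rational Curves}

Consider any sequence \eqref{eq::farey}, not necessarily the shortest. For $1\leq i\leq l$ we have
\[
(a_{i-1},q_{i-1})+(a_{i+1},q_{i+1})=\beta_i\,(a_i,q_i),\qquad\beta_i=a_{i+1}q_{i-1}-a_{i-1}q_{i+1}\geq1,
\]
and the $i$-th term can be deleted exactly when $\beta_i=1$. Given the two ends, there is a unique sequence with all $\beta_i\geq2$, the Hirzebruch--Jung sequence \cite[\S2.6]{Ful}. It is therefore the shortest one.

Suppose that a chain of lines $E_1,\dots,E_l$ in an SNC model, together with the components at its ends, has multiplicities $\mu q_i$. Since $E_i$ has intersection number $0$ with the whole fibre, $E_i^2=-\beta_i$. So the lines of a sloped chain have self-intersection at most $-2$, and the chain of any other sequence blows down to the sloped chain with the same ends. Replacing $J$ by $-J$ only reverses the order in which a sloped chain is listed.

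\begin{lemma}
\label{lem::splice}
Suppose that a line $\Gamma$ in an SNC model meets the rest of the fibre only through two distinct sloped chains, with parameters $(J,\mu)$ and $(J',\mu')$, at most one of which is a (possibly empty) tail. Then $\mu=\mu'$, and splicing at $\Gamma$ is achieved by blow-downs as in \textup{(F3)}.
\end{lemma}
\begin{proof}
After changing signs, we may assume that the two sequences $a_i/q_i$ and $a_i'/q_i'$ both start at $\Gamma$. The multiplicity $m=\mu q_0=\mu'q_0'$ of $\Gamma$ divides $\mu q_1+\mu'q_1'=-m\Gamma^2$. Hence
\[
\mu=\gcd(m,\mu q_1)=\gcd(m,\mu'q_1')=\mu',
\]
and $q_0=q_0'$ divides $q_1+q_1'$. As $a_0q_1\equiv-1\equiv a_0'q_1'\pmod{q_0}$, the number $N=(a_0+a_0')/q_0$ is an integer. The reflection $t\mapsto N-t$ turns the second sequence into one ending at $a_0/q_0$. The two now join into a single sequence \eqref{eq::farey} between the ends of $\mu J''$, and we blow down as above.
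\end{proof}

\subsection{Annuli}

Let $F/K$ be an extension of degree $\mu$ with uniformiser $\varpi$, so that $v(\varpi)=1/\mu$. For $J$ as in Definition \ref{def::chain}, put
\[
A_F(J;w)=\Bigl\{\sum_j c_jw^j\in F[w,w^{-1}]\;:\;v(c_j)+j\tau\geq0\text{ for all $j$ and all }\tau\in J\Bigr\}.
\]
This is the ring of Laurent polynomials which take integral values on the annulus, or disc, $v(w)\in J$. It is spanned over $\OO_F$ by the \emph{monomials} $\varpi^rw^j$ that it contains. These are the lattice points of a rational cone, so the ring is finitely generated. It is normal, being the intersection of $F[w,w^{-1}]$, $F[w]$ or $F[w^{-1}]$ with the rings of the Gauss valuations at the finite ends of $J$. The monomials other than $1$ generate a maximal ideal, the \emph{origin}. We write $\widehat{A}_F(J)$ for the completion there.

\begin{lemma}
\label{lem::resolve}
Let $Q$ be a closed point of a normal model, with completed local ring isomorphic to $\widehat{A}_F(J)$ over $\OO_K$. The special fibre has one branch at $Q$ for each finite end $\tau$ of $J$. This branch is given by the Gauss valuation with $v(w)=\tau$, and its multiplicity is $\mu$ times the denominator of $\mu\tau$. On the minimal resolution the special fibre has normal crossings above $Q$, and the exceptional curves form the sloped chain with parameters $(J,\mu)$ attached to these branches.
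\end{lemma}
\begin{proof}
This is the usual toric resolution. By (F2) it suffices to treat the origin of $T=\Spec A$, where $A=A_F(J;w)$. Take the shortest sequence \eqref{eq::farey} and put $u_i=w^{q_i}/\varpi^{a_i}$, so that $u_0$ and $u_{l+1}^{-1}$ lie in $A$. Let $T'\subseteq T\times(\PP^1)^l$ be the closure of the graph of $(u_1,\dots,u_l)$. It is proper and birational over $T$.

For $1\leq i<j\leq l$ we have $u_i^{q_j}=\varpi^Nu_j^{q_i}$ with $N>0$, so $u_i$ is finite wherever $u_j$ is. Hence $T'$ is covered by the open sets
\[
T_i=\Spec A[u_1,\dots,u_i,u_{i+1}^{-1},\dots,u_l^{-1}],\qquad0\leq i\leq l.
\]
Fix $i$ and put $u=u_i$, $u'=u_{i+1}^{-1}$. The determinant condition gives
\[
\varpi^rw^j=u^{\,rq_{i+1}+ja_{i+1}}\;(u')^{\,rq_i+ja_i}.
\]
Both exponents are non-negative if $r+jt\geq0$ for $a_i/q_i<t<a_{i+1}/q_{i+1}$, and this holds for all the monomials generating the ring of $T_i$. Therefore
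\[
T_i=\Spec\OO_F[u,u']\big/\bigl(u^{q_{i+1}}(u')^{q_i}-\varpi\bigr).
\]
This scheme is regular, and its special fibre is the normal crossings divisor of $u^{\mu q_{i+1}}(u')^{\mu q_i}$.

So the special fibre of $T'$ is a string of curves $E_0,\dots,E_{l+1}$, where $E_i$ has coordinate $u_i$ and multiplicity $\mu q_i$, and is omitted if $q_i=0$. The curves $E_1,\dots,E_l$ are lines and map to the origin. The curves $E_0$ and $E_{l+1}$ are affine lines, and they embed in $T$ because $u_0,u_{l+1}^{-1}\in A$; they give the stated branches. As $T$ is normal, $T'\to T$ is an isomorphism away from the origin. It is the minimal resolution because $E_i^2\leq-2$ for $1\leq i\leq l$.
\end{proof}

\section{Calculating the Local Rings}
\label{sec::local}

In this section we construct a normal model of $C$ to which Lemma \ref{lem::resolve} applies at every closed point.

\subsection{The Projective Line}

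Let $\Y$ be the closure of $\PP^1_L$ in $\prod_\s\PP^1_{\OO_L}$, embedded by the coordinates $x_\s$ of Lemma \ref{lem::orbits}, with $\s$ running over the proper clusters. Other choices of $z_\s\in D_\s\cap L$ and $\alpha_\s$ change $x_\s$ by an automorphism of $\PP^1_{\OO_L}$, so $G$ acts on $\Y$. This is the usual tree of lines separating the roots, as in \cite{BW} and \cite{DDMM}.

\begin{lemma}
\label{lem::line}
The fibres of the reduction map $\PP^1(\Kbar)\to\Y(k)$ are the regions. The local ring at the point belonging to $U_\cc$ is that of $A_L(I_\cc;x-z_\cc)$ at its origin.
\end{lemma}
\begin{proof}
This ring is generated over $\OO_L$ by $\xi=(x-z_\cc)/\alpha_{P(\cc)}$ and $\eta=\alpha_\cc/(x-z_\cc)$, where we omit $\xi$ if $\cc=\RR$ and omit $\eta$ if $\cc$ is not proper. For each proper $\s$ there are $a,a'\in\OO_L$ such that
\[
x_\s=a+a'\xi,\qquad x_\s^{-1}=\frac{a\eta}{1+a'\eta},\qquad\text{or}\qquad x_\s^{-1}=\frac{a}{1+a'\xi},
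\]
according as $\s$ lies strictly above $\cc$ in the tree of clusters, lies at or below $\cc$, or neither. So the local scheme at the origin maps to $\Y$. Conversely, $\xi$ differs from $x_{P(\cc)}$ by a constant in $\OO_L$ and $\eta=x_\cc^{-1}$, so both are regular at the image of the origin. The two local rings are therefore equal. A point reduces to this one exactly when $\xi$ and $\eta$ have positive valuation there, that is, when it lies in $U_\cc$. There are no other closed points, because reduction is surjective and the regions cover $\PP^1(\Kbar)$.
\end{proof}

Thus $\Y$ is normal, and its special fibre is a tree of lines $Y_\s$ with coordinates $x_\s$. The point $\infty$ of $Y_\s$ belongs to $U_\s$, and the other points belong to the children of $\s$.

Let $\ZZ=\Y/G$. This is a normal model of $\PP^1_K$ whose closed points correspond to the orbits of clusters. Distinct conjugates of $Y_\s$ are disjoint and $|G|$ is a unit, so the image $Z_\s$ of $Y_\s$ is its quotient by the stabiliser of $\s$. By Lemma \ref{lem::orbits}, $Z_\s$ is a line and $Y_\s\to Z_\s$ is the map $x_\s\mapsto x_\s^{b_\s}$.

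\subsection{The Double Cover}

Let $\X_0$ be the normalisation of $\ZZ$ in the function field of $C$.

\begin{prop}
\label{prop::local}
Above the point of $\ZZ$ belonging to $\cc$ there are two points of $\X_0$ if $\cc$ is split, and one otherwise. Each has completed local ring $\widehat{A}_F(J_\cc)$, where $F=K_{\mu_\cc}$. The branches at the lower and upper ends of $J_\cc$, where these are finite, lie over $Z_{P(\cc)}$ and $Z_\cc$ respectively.
\end{prop}
\begin{proof}
We drop the subscript $\cc$. The stabiliser $\Gal(L/K_n)$ fixes $z$, so it acts on $A_L(I;x-z)$ through the coefficients, and the invariants are $A=A_{K_n}(I;x-z)$. By Lemma \ref{lem::line} and (F1), the completed local ring of $\ZZ$ is the completion $\widehat{A}$ of $A$ at its origin. Now write
\[
f=\gamma\,(x-z)^{|\cc|}\,h,\qquad h=\prod_{r\in\cc}\Bigl(1-\frac{r-z}{x-z}\Bigr)\prod_{r\notin\cc}\Bigl(1-\frac{x-z}{r-z}\Bigr).
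\]
In the notation of Lemma \ref{lem::line}, each factor of $h$ is $1$, $1-a\eta$ or $1-a\xi$ with $a\in\OO_L$. Also $h\in K_n(x)$, by the first equation. So $h$ is a unit of $\widehat{A}$ with residue $1$, and by Hensel's lemma it has a square root with residue $1$. The substitution $y=w\,(x-z)^{\lfloor|\cc|/2\rfloor}\sqrt h$ turns $y^2=f$ into
\[
w^2=\gamma(x-z)\quad\text{if $\cc$ is odd},\qquad\qquad w^2=\gamma\quad\text{if $\cc$ is even}.
\]
By Lemma \ref{lem::gamma}, the normalisation of $A$ in the quadratic $K_n(x)$-algebra given by this equation is
\[
A'=\begin{cases}
A_{K_n}\bigl(\tfrac12(\kappa+I);w\bigr)&\text{if $\cc$ is odd},\\
A\times A&\text{if $\cc$ is split},\\
A_{K_{2n}}(I;x-z)&\text{if $\cc$ is twisted}.
\end{cases}
\]
Indeed, in each case $A'$ is normal and has the right ring of fractions. It is stable under $w\mapsto-w$ with invariants $A$, so it is integral over $A$. The only points of $\Spec A'$ over the origin of $A$ are the origins of its factors, since every monomial other than $1$ in a factor has its square in the origin of $A$. By (F1), the normalisation of $\widehat{A}$ in $\Frac(\widehat{A})[y]/(y^2-f)$ is $A'\otimes_A\widehat{A}$, and this is the product of the completed local rings of $\X_0$. Finally, the Gauss valuation at an end of $J$ restricts to the one at the corresponding end of $I$.
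\end{proof}

\section{Main Theorems}
\label{sec::mainthm}

\subsection{The Special Fibre}

\begin{proof}[Proof of Theorem \ref{thm::structure}]
Let $\X$ be the minimal resolution of $\X_0$, and let $\Gamma_\s$ be the union of the components of $\X_k$ which map onto $Z_\s$. By Proposition \ref{prop::local} and Lemma \ref{lem::resolve}, $\X$ is an SNC model, and its other components form the chains in (ii).

At each point of $\X_0$ above $Z_\s$, exactly one branch lies over $Z_\s$. So $\Gamma_\s$ is smooth. Moreover, above the point of $Z_\s$ belonging to $\cc$ (where $\cc=\s$ or $\cc<\s$), it has two points if $\cc$ is split and one otherwise. All but finitely many points of $Z_\s$ belong to ordinary children. By \eqref{eq::ordinary}, every component of $\Gamma_\s$ therefore has multiplicity $m_\s$. The map $\Gamma_\s\to Z_\s$ has degree at most $2$, so it is separable, and counting points above an ordinary child gives
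\begin{equation}
\label{eq::degree}
\deg(\Gamma_\s\to Z_\s)=2n_\s b_\s/m_\s .
\end{equation}
If $n_\s b_\s\nu_\s$ is odd, the degree is $1$ and $\Gamma_\s$ is a line. If it is even, $\Gamma_\s$ is a smooth double cover of a line with $N_\s$ branch points. It is then irreducible of genus $N_\s/2-1$ when $N_\s>0$, and a pair of disjoint lines when $N_\s=0$. So $\Gamma_\s$ is disconnected exactly when $\s$ and all its children are split. By Lemma \ref{lem::uber}, this means that $\s$ is \"ubereven and split.

When $\Gamma_\s$ is disconnected, the two points above any point of $Z_\s$ lie on different components. Since the orbits of clusters form a tree, the signs can be assigned from the top downwards so that (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm::main}]
By Theorem \ref{thm::structure}, the given data determine the dual graph of $\X_k$ with its genera and multiplicities. This graph determines the self-intersections, and hence the blow-downs in (F3) and their effect.
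\end{proof}

\subsection{The Minimal SNC Model}

Fix a proper cluster $\s$ and write $n,b,m$ for $n_\s,b_\s,m_\s$. To each point of $Y_\s$ we attach a subset of $W$, its \emph{part}: the set $W\setminus\s$ at $\infty$, and the corresponding child at any other point. The parts partition $W$, and $W\setminus\s$ has the same parity as $\s$. Suppose that $\rho_1$ parts have one element and $\rho_2$ parts have at least two, and put
\[
\chi_\s=4-\rho_1-2\rho_2 .
\]
Since $|W|\geq6$ and $\s$ has at least two non-empty children, $\chi_\s\geq0$ in exactly the following cases.
\begin{center}
\begin{tabular}{|c|c|l|}
\hline
$(\rho_1,\rho_2)$ & $\chi_\s$ & Cluster\\ \hline
$(1,1)$ & $1$ & $\s=\RR$ is the union of children of sizes $1$ and $2g+1$\\ \hline
$(0,2)$ & $0$ & $\s=\RR$ is even and is the union of two proper children\\ \hline
$(2,1)$ & $0$ & $\s$ is a twin or a cotwin\\ \hline
\end{tabular}
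\end{center}
So $\s$ is principal if and only if $\chi_\s<0$.

A point $Q\in\Gamma_\s$ lies above the image of a point of $Y_\s$, which belongs to a cluster $\cc$. Put $\mu_Q=\mu_\cc$. Call $Q$ \emph{big} if the part of that point has at least two elements, and \emph{small} otherwise. The next lemma computes an orbifold Euler characteristic.

\begin{lemma}
\label{lem::euler}
For each component $\Gamma$ of $\Gamma_\s$, the number
\begin{equation}
\label{eq::euler}
2-2g(\Gamma)-\#\{\text{big points of }\Gamma\}-\sum_{Q\in\Gamma\text{ small}}\Bigl(1-\frac{\mu_Q}{m}\Bigr)
\end{equation}
is a positive multiple of $\chi_\s$.
\end{lemma}
\begin{proof}
If there are two components, they are exchanged by the hyperelliptic involution. So it is enough to show that the sum of \eqref{eq::euler} over the components is $\frac nm\chi_\s$.

Let $S\subset Y_\s$ consist of $0$, $\infty$ and the points with non-empty part. Let $Z^\circ\subset Z_\s$ be the image of $Y_\s\setminus S$, and let $\Gamma^\circ\subset\Gamma_\s$ be its preimage. The points of $Z^\circ$ are ordinary, so $\mu_Q=m$ on $\Gamma^\circ$. The sum in question is therefore
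\[
\chi(\Gamma^\circ)+\frac1m\sum_{Q\notin\Gamma^\circ\text{ small}}\mu_Q ,
\]
where $\chi$ denotes the Euler characteristic. Both $Y_\s\setminus S$ and $\Gamma^\circ$ are tame \'etale covers of $Z^\circ$, of degrees $b$ and $2nb/m$ by \eqref{eq::degree}. By Riemann--Hurwitz, $\chi(\Gamma^\circ)=\frac nm(4-2|S|)$.

Consider an orbit of $o$ points of $S$ under the stabiliser of $\s$. The corresponding cluster has $n_\cc=no$. By Definition \ref{def::invariants}, the $\mu_Q$ above it add up to $no$ if $\cc$ is odd, and to $2no$ if $\cc$ is even, whether split or twisted. So each point of $S$ contributes $n$ to $\sum\mu_Q$ if its part has one element, and $2n$ if its part is empty. The total is
\[
\frac nm\bigl(4-2|S|+\rho_1+2(|S|-\rho_1-\rho_2)\bigr)=\frac nm\,\chi_\s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm::minimal}]
\emph{The case $\chi_\RR=1$.} Here $\RR=\{r\}\sqcup\s_1$ and both children are stable. So $d_\RR\in\Z$, there is no empty child, and the tails $\LL_\RR$ or $\LL_\RR^\pm$ are empty. The curve $\Gamma_\RR$ is a line, because $\RR$ is not \"ubereven and the double cover case would have $N_\RR\leq3$. By Lemma \ref{lem::splice} we may splice at $\Gamma_\RR$. This turns $\LL_{\s_1}$ into a tail of $\Gamma_{\s_1}$ with the same $\mu$.

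In all other cases, both ends of every linking chain of $\X$ are big. So after this step, if it applies, each big point of a remaining $\Gamma_\s$ carries a linking chain, and each small point $Q$ carries a tail with parameter $\mu_Q$. The finite end of its sequence \eqref{eq::farey} has denominator $m/\mu_Q$. Hence the tail is empty exactly when $\mu_Q=m$, and it is a single line of multiplicity $m/2$ when $\mu_Q=m/2$. Each non-empty tail contributes a term in $[\frac12,1)$ to the sum in \eqref{eq::euler}.

\emph{The case $\chi_\s<0$.} By Lemma \ref{lem::euler}, each component of $\Gamma_\s$ either has positive genus, or has at least three points carrying a linking chain or a non-empty tail.

\emph{The case $\chi_\s=0$.} Each component $\Gamma$ of $\Gamma_\s$ maps onto $Z_\s$, so it has a big point. Since \eqref{eq::euler} vanishes, $\Gamma$ is a line and there are two possibilities. Either $\Gamma$ has two big points and no non-empty tail, or it has one big point and exactly two non-empty tails, both with $\mu_Q=m/2$. In the second case $\Gamma$ ends a crossed tail. We check that the first case occurs precisely for the clusters listed in the theorem.
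\begin{itemize}
\item If $\s$ is a twin or a cotwin, it has an odd child, so $\Gamma_\s$ is irreducible. It has two big points exactly when the twin, respectively the child of size $2g$, is split.
\item If $\s=\RR=\s_1\sqcup\s_2$ with the $\s_i$ stable, each component has a big point for $\s_1$ and another for $\s_2$.
\item If the $\s_i$ are conjugate and odd, there is only one big point.
\item If the $\s_i$ are conjugate and even, then $n_{\s_1}=b_\RR=2$ and $\kappa_{\s_1}=v(c_f)+|\s_2|d_\RR\in\Z$. So $\s_1$ is split and $\Gamma_\RR$ has two big points. They lie on the same component exactly when the \"ubereven cluster $\RR$ is not split, that is, when $v(c_f)$ is odd.
\end{itemize}

Now splice at these components one after another, using Lemma \ref{lem::splice}. The two chains at such a component are always distinct. For otherwise the fibre, being connected, would be a cycle containing no $\Gamma_\s$ with $\s$ principal; but a smallest cluster of size at least $3$ is principal.

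In the resulting SNC model, the lines of the sloped chains have self-intersection at most $-2$. Every other component belongs to a principal cluster or ends a crossed tail, and it keeps its tails and a linking chain at each big point. So it has positive genus, or crosses itself, or meets the rest of the fibre in at least three points. By (F3) the model is minimal.
\end{proof}

\subsection{The Frobenius Action}

\begin{proof}[Proof of Theorem \ref{thm::frob}]
The automorphism $\sigma$ extends to $\Kbar$, preserving $v$, $K$ and $f$. The models $\Y$, $\ZZ$, $\X_0$, $\X$ and the minimal SNC model do not depend on any choices. So $\sigma$ acts on all of them, compatibly with the maps between them and with reduction of points. It sends $U_\cc$ to $U_{\sigma\cc}$ and $Y_\s$ to $Y_{\sigma\s}$, which proves everything except the formula for the signs.

Let $\cc$ be split. By Lemma \ref{lem::gamma} we have $\theta_\cc\in K_{n_\cc}$, so the $\theta_\cc$ can indeed be chosen compatibly with $\GK$. In the proof of Proposition \ref{prop::local}, the two points $Q_\cc^\pm$ of $\X_0$ are given by $w=\pm\theta_\cc$. So a point $(x,y)\in C(\Kbar)$ with $x\in U_\cc$, $x\neq\infty$, reduces to $Q_\cc^\pm$ exactly when
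\[
\frac{y}{\theta_\cc\,(x-z_\cc)^{|\cc|/2}}\equiv\pm1\bmod\m .
\]
Apply $\sigma$ to this congruence. We may then replace $\sigma(z_\cc)$ by $z_{\sigma\cc}$, since either $|\cc|=0$ or $v(\sigma z_\cc-z_{\sigma\cc})\geq d_\cc>v(\sigma x-z_{\sigma\cc})$. Hence $\sigma(Q_\cc^\pm)=Q_{\sigma\cc}^{\pm\epsilon}$, where $\epsilon\equiv\sigma(\theta_\cc)/\theta_{\sigma\cc}\bmod\m$.

In assigning the signs from the top downwards, there is a free choice exactly when $\cc=\cc^*$. In that case let $\LL_\cc^\pm$ be the chain above $Q_\cc^\pm$. The signs for any other split cluster $\cc$ are determined by incidence with those of $\cc^*$, and $\sigma$ preserves incidence.
\end{proof}

\end{document}
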